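# A continuum theory for stacks of thin elastic layers with contact and friction derived from nonlinear elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a periodic planar stack of $N$ nonlinearly elastic layers of thickness $1/N$ under an external pressure. The layers may slide and separate but cannot interpenetrate. They interact through Coulomb friction in its associated (dilatant) form and, optionally, through a cohesive resistance. We determine the $\Gamma$-limit as $N\to\infty$ in the regime where bending, friction and the opening of voids cost comparable energy. No fold geometry is prescribed, and rotations, slips and voids may be large. The limiting material consists of ordered inextensible elastic curves, and contact and friction with angle $\varphi$ reduce to the inequality $|y(s,t)-y(\tilde s,\tilde t)|\ge \sin\varphi\,|s-\tilde s|+\cos\varphi\,|t-\tilde t|$. In this static planar setting, the result answers Peletier's question of how to describe elastic layers with friction as a material. We also prove that the least energy under a small end shortening $\delta$ is asymptotic to an explicit multiple of $\delta^{3/5}$, and that a kink band attains it to leading order.

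**Contents**

1. Introduction
2. Main results
3. Preliminaries: ordered curves, homeomorphisms and rigidity
4. Segment estimates and compactness
5. Energy estimates and $\Gamma$-convergence
6. Locking and kink bands

## 1 Introduction

Stacks of paper and sequences of rock strata fold when they are compressed along the layers. Because the layers have to fit together, and have to slide in order to bend, they form straight limbs, tight hinges, kink bands and voids, cf. [19]. Most mechanical models prescribe the geometry of the fold in advance. Hunt, Peletier and Wadee [15, 21] describe kink bands by rotating blocks and count the work of friction as a pseudo-energy. Folds made of parallel curves are studied in [1, 2], and a rod model for a bent book with friction is obtained from a similar ansatz in [18]. Dodwell, Hunt, Peletier and Budd [9] couple finitely many beams by contact conditions and analyze voids in repeating patterns.

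In [17, Section 2.4] Peletier asked for a characterization of such a stack *as a material*, in the sense of a rigorously derived continuum theory. He singled out the combination of elastic layers with friction as open.

Rigorous results exist for the separate ingredients. The bending theory of one thin layer was derived by Friesecke, James and Müller [11]. Conti and Theil [8] relaxed an elastically rigid continuum with one slip system, a model without bending energy or voids. Christowiak and Kreisbeck [5] treat bonded composites whose stiff layers are too stiff to bend. Contact and friction on periodic cracks have been homogenized in linear elasticity [6, 12]. The closest model to ours is that of Conti, Dondl and Orlik [7]. They consider nonlinearly elastic plies with a delamination energy in place of friction, and prove upper scaling bounds which are partly matched by lower bounds. To our knowledge, no continuum limit has been derived for layers that bend by finite amounts and interact through contact and friction.

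We derive such a limit for a periodic planar stack of layers of thickness $h=1/N$. Friction is modeled by the associated Coulomb law of Drucker [10], which in rock mechanics is the sawtooth law of Patton [16]. Theorem 2.1 states that the energies, divided by $h^2$, $\Gamma$-converge, and Theorem 2.2 provides compactness. On smooth deformations $y(s,t)$, where $t$ labels the layer, the limit is

$$
\int \frac{\alpha}{24}\kappa^2+p\,(b-1)+\tau\sqrt{a^2+(b-1)^2}\;ds\,dt,\qquad |\partial_sy|=1,\quad b\ge1+|a|\tan\varphi. \tag{1.1}
$$

Here $\kappa$ is the curvature of the layers, $a=\partial_ty\cdot\partial_sy$ is the slip and $b=\det\nabla y$ is the spacing. The constants are an elastic modulus $\alpha$, the pressure $p$, the cohesion $\tau$ and the friction angle $\varphi$. General limits may jump in $t$, which corresponds to macroscopic voids.

The bending energy is identified as in [11], by applying geometric rigidity along a chain of small rectangles in each layer. The interaction of the layers raises three further difficulties.

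1\. Contact is a nonlocal condition, and a material point may face a distant point of the next layer. We therefore follow straight segments through the *deformed* stack and estimate the inverse deformation along them. The contributions of the layers and of the gaps add up to one metric inequality, which passes to the limit.

2\. Without cohesion, the energy contains no term that measures the jumps of $y$. We obtain compactness from the ordering of the layers, which rules out oscillations across the stack.

3\. A recovery sequence has to satisfy the contact and friction conditions exactly, while the limit may saturate its constraint and has only square integrable curvature. Smoothing the curves and thickening them along their normals need not respect these conditions. We build each layer from *chords* of a limiting curve, with a length determined by $\varphi$.

The limiting theory also gives quantitative information on buckling. Theorem 2.6 determines the least energy at small end shortening, including the constant, and the lower bound assumes nothing about the shape of the fold. The constant comes from the sharp Nash inequality [3].

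Our setting is planar, periodic and static. As in [8, 15], friction enters through a minimum problem for loading from the undeformed state. Evolution under general loading histories, the non-dilatant Coulomb law and the case $\varphi=0$ are not treated.

**Notation.** Points of the reference plane are $x=(s,t)$. We write $(z_1,z_2)^\perp=(-z_2,z_1)$, and $(u\mid v)$ for the matrix with columns $u,v$. The letter $C$ denotes constants independent of $h$, and in Section 6 independent of $\delta$.

## 2 Main results

Fix a reference period $L>0$, a deformed period $0<\ell\le L$, and constants $\varphi\in(0,\frac\pi2)$, $p>0$, $\tau\ge0$. Set

$$
\mu=\tan\varphi,\qquad \|(s,t)\|_\varphi=\sin\varphi\,|s|+\cos\varphi\,|t| ,
$$

so that $\|x\|_\varphi\le|x|$.

Let $X$ be the space of continuous curves $\gamma:\mathbb R\to\mathbb R^2$ with $\gamma(s+L)=\gamma(s)+\ell e_1$, equipped with the uniform distance. If $\gamma\in X$ is simple, i.e. injective, its complement consists of a lower component $D^-(\gamma)$ and an upper component $D^+(\gamma)$. For simple curves we define an order and a signed area by

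$$
\gamma\preceq\tilde\gamma\iff D^-(\gamma)\subset D^-(\tilde\gamma),\qquad A(\gamma)=\int_{(0,\ell)\times\mathbb R}\big(\chi_{D^-(\gamma)}-\chi_{\{z_2<0\}}\big)\,dz .
$$

The stack consists of the layers $S_i=\mathbb R\times((i-1)h,ih)$, $i=1,\dots,N$, where $h=1/N$. Its period cell is $\Omega=(0,L)\times(0,1)$, and $\Omega_i=\Omega\cap S_i$. A deformation $y$ is given by maps $y_i:\overline{S_i}\to\mathbb R^2$, whose lower and upper faces are

$$\Gamma_i^-=y_i(\cdot,(i-1)h),\qquad \Gamma_i^+=y_i(\cdot,ih).$$

We write $y\in\mathcal A^h$ if the following conditions hold.

* **(a)** Each $y_i$ is continuous, injective and of class $W^{1,2}$ on bounded subsets of $S_i$. It satisfies $\det\nabla y_i>0$ a.e. and $y_i(s+L,t)=y_i(s,t)+\ell e_1$.
* **(b)** Non-interpenetration: $\Gamma_i^+\preceq\Gamma_{i+1}^-$ for $i<N$.
* **(c)** Friction: $|\Gamma_{i+1}^-(s)-\Gamma_i^+(\tilde s)|\ge\sin\varphi\,|s-\tilde s|$ for $i<N$ and all $s,\tilde s$.

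To interpret (c), take two straight parallel faces $\tilde s\mapsto(\tilde s,0)$ and $s\mapsto(s+a,g)$ with slip $a$ and gap $g\ge0$. The minimum over $r$ of $(r+a)^2+g^2-r^2\sin^2\varphi$ is $g^2-\mu^2a^2$. Hence (c) reads $g\ge\mu|a|$: the faces ride on asperities of slope $\mu$. The reactions of this constraint form Coulomb's cone, in which the shear traction is at most $\mu$ times the local contact pressure. Condition (c) is a frame indifferent version of this law for curved faces.

The stored energy $W:\mathbb R^{2\times2}\to[0,\infty]$ is a Borel function with the following properties.

* (i) $W$ is $C^2$ near $\mathrm{SO}(2)$.
* (ii) $W(RF)=W(F)$ for all $R\in \mathrm{SO}(2)$ and all $F$.
* (iii) $W(\mathrm{Id})=0$, and $W(F)\ge c_0\operatorname{dist}^2(F,\mathrm{SO}(2))$ for some $c_0>0$.

Bending $N$ layers costs an energy of order $Nh^3=h^2$. We therefore take the pressure to be $ph^2$ and the cohesion to be $\tau h^2$. After division by $h^2$, the energy per period is

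$$
I^h(y)=\frac1{h^2}\int_\Omega W(\nabla y)\,dx+p\big(A(\Gamma_N^+)-A(\Gamma_1^-)-L\big)+\tau\sum_{i=1}^{N-1}\int_0^L|\Gamma_{i+1}^--\Gamma_i^+|\,ds
$$

for $y\in\mathcal A^h$. We set $I^h=+\infty$ on all other measurable maps. Maps on $\Omega$ are always extended periodically as in (a).

The limiting class $\mathcal A$ consists of the measurable maps $y$ for which there is a set $T\subset(0,1)$ of full measure with the following properties. For $t\in T$ the curve $\gamma_t=y(\cdot,t)$ belongs to $X\cap W^{2,2}_{\rm loc}$ and satisfies $|\gamma_t'|=1$. Moreover,

$$
|y(x)-y(\tilde x)|\ge\|x-\tilde x\|_\varphi\qquad\text{for all }x,\tilde x\in\mathbb R\times T, \tag{2.1}
$$

and $\gamma_t\preceq\gamma_{\tilde t}$ for $t<\tilde t$ in $T$. These curves are simple by (2.1).

For $y\in\mathcal A$ put

$$n=(\partial_sy)^\perp,\qquad \kappa=\partial_{ss}y\cdot n,\qquad \operatorname{Vol}(y)=\sup_{t\in T}A(\gamma_t)-\inf_{t\in T}A(\gamma_t).$$

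With $Q(F)=D^2W(\mathrm{Id})[F,F]$ and $\alpha=\min_{g\in\mathbb R^2}Q(e_1\mid g)>0$, define

$$
I^0(y)=\frac\alpha{24}\int_\Omega\kappa^2\,dx+p\big(\operatorname{Vol}(y)-L\big)+\tau\,|D_ty-n|(\Omega)
$$

on $\mathcal A$, and $I^0=+\infty$ elsewhere. The last term is omitted if $\tau=0$. If $\tau>0$, it is infinite unless $y\in L^1(\Omega)$ and the distribution $D_ty-n$ is a finite measure.

**Theorem 2.1 (Gamma-convergence).** *As $h\to0$, the functionals $I^h$ have the $\Gamma$-limit $I^0$ for convergence in measure on $\Omega$. That is:*

* *(i) if $y^h\to y$ in measure, then $\liminf_{h\to0}I^h(y^h)\ge I^0(y)$;*
* *(ii) for each measurable $y$ there are $y^h\to y$ in measure with $I^h(y^h)\to I^0(y)$.*

The proof is given in Section 5. It relies on the following result, proved in Section 4.

**Theorem 2.2 (compactness).** *Let $I^h(y^h)\le C$. After adding constant vectors to the $y^h$ and passing to a subsequence, there is $y\in\mathcal A$ such that*

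* *(i) $y^h(\cdot,t)\to y(\cdot,t)$ uniformly for a.e. $t$;*
* *(ii) $\nabla y^h\to(\partial_sy\mid n)$ strongly in $L^2(\Omega)$, the gradient being taken layer by layer.*

For smooth maps, (2.1) is a pointwise constitutive constraint.

**Proposition 2.3 (local form).** *Let $y$ be a $C^1$ diffeomorphism of $\mathbb R^2$ with $|\partial_sy|=1$ and $b=\det\nabla y>0$, and let $a=\partial_ty\cdot\partial_sy$. Then the inequality in (2.1) holds for all $x,\tilde x\in\mathbb R^2$ if and only if $b\ge1+\mu|a|$ everywhere.*

**Remark 2.4.**

1. If such a map is periodic and $\kappa\in L^2(\Omega)$, then $\operatorname{Vol}(y)=\int_\Omega b$ and $\partial_ty-n=a\,\partial_sy+(b-1)n$. Under the constraint, $I^0(y)$ is therefore given by (1.1).
2. The friction term $p\mu|a|$ of pseudo-energy models is the least value of $p(b-1)$ that the constraint permits.
3. No upper growth condition is imposed on $W$. In particular, $W$ may blow up as $\det F\searrow0$.

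The material locks at a finite shortening. Before locking, the minimum problems converge.

**Corollary 2.5 (locking and almost minimizers).** *If $\ell\le L\sin\varphi$, then $\mathcal A$ is empty. If $L\sin\varphi<\ell\le L$, then $I^0$ attains a finite minimum and $\inf I^h\to\min I^0$. In this case every sequence with $I^h(y^h)-\inf I^h\to0$ has, up to translations, a subsequence converging to a minimizer of $I^0$.*

**Theorem 2.6 (onset of folding).** *Let $\ell=L-\delta$ and $\tau_*=p\tan\varphi+\tau/\cos\varphi$. As $\delta\searrow0$, with all other parameters fixed,*

$$
\min I^0=(1+o(1))\,E_\delta,\qquad E_\delta=5\left(\frac{\pi^2\alpha\,\tau_*^4\,\delta^3}{6^4}\right)^{1/5}.
$$

*This value is attained to leading order by a single kink band per period. Its width is of order $\delta^{1/5}$, and its angle with the normal to the layers tends to $\varphi$.*

In particular, the work per unit shortening diverges like $\delta^{-2/5}$. This agrees with the absence of a finite buckling load in the block model of [15]. We do not claim that every minimizer is a kink band. Proposition 2.3, Corollary 2.5 and Theorem 2.6 are proved in Section 6.

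## 3 Preliminaries: ordered curves, homeomorphisms and rigidity

For $\gamma\in X$ and $z\notin\gamma(\mathbb R)$, let $\operatorname{ind}(\gamma,z)$ be the total increment of $\arg(\gamma(s)-z)$ over $\mathbb R$, divided by $\pi$. It is an odd integer and is locally constant in $(\gamma,z)$. If $\gamma$ is simple, it equals $\pm1$ on $D^\pm(\gamma)$, and both sets have boundary $\gamma(\mathbb R)$ by the Jordan curve theorem. We use the following standard facts.

* **(T1)** For simple $\gamma,\tilde\gamma$, the set $D^-(\gamma)\triangle D^-(\tilde\gamma)$ lies within distance $\|\gamma-\tilde\gamma\|_\infty$ of $\gamma(\mathbb R)$, as a linear homotopy shows. Hence $\preceq$ is closed under uniform convergence to simple limits, and $A$ is continuous at simple Lipschitz curves.
* **(T2)** For disjoint simple curves, $\gamma\preceq\tilde\gamma$ is equivalent to $\operatorname{ind}(\gamma,\tilde\gamma(0))=1$. Their order is thus preserved by homotopies in $X$ that keep them disjoint, even through non-simple curves.
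* **(T3)** A map $y_i$ as in (a) is a sense-preserving homeomorphism onto its image. The curves $y_i(\cdot,t)$ increase with $t$, and $y_i(S_i)=D^+(\Gamma_i^-)\cap D^-(\Gamma_i^+)$.

For $y\in\mathcal A^h$ it follows that all the curves $y_i(\cdot,t)$ are ordered and that the open sets $y_i(S_i)$ are disjoint.

We need three published results. In the first, the regularity of the inverse is due to Hencl and Koskela [13]; see [14] for the remaining assertions.

**Theorem 3.1.** *Let $U\subset\mathbb R^2$ be a domain, and let $f\in W^{1,2}_{\rm loc}(U;\mathbb R^2)$ be continuous and injective with $\det\nabla f>0$ a.e. Then $f$ and $f^{-1}$ preserve null sets, and the change of variables formula holds. Moreover, $f^{-1}\in W^{1,1}_{\rm loc}(f(U))$ and $\nabla (f^{-1})\circ f=(\nabla f)^{-1}$ a.e.*

**Theorem 3.2 ([11]).** *For a rectangle $U$ and $u\in W^{1,2}(U;\mathbb R^2)$ there is $R\in \mathrm{SO}(2)$ with*

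$$\|\nabla u-R\|_{L^2(U)}\le C\|\operatorname{dist}(\nabla u,\mathrm{SO}(2))\|_{L^2(U)} .$$

*The constant depends only on a bound for the aspect ratio of $U$.*

**Theorem 3.3 (sharp Nash inequality, [3]).** *For $f\in W^{1,2}(\mathbb R)\cap L^1(\mathbb R)$,*

$$\|f\|_{L^2}^6\le\frac{27}{16\pi^2}\|f'\|_{L^2}^2\|f\|_{L^1}^4 .$$

*Equality holds for $f=(1+\cos s)\chi_{[-\pi,\pi]}$.*

The next lemma is the planar form of the lower bound in [11]. Under an additional uniform bound on the deformations and their gradients, it is the crack-free case of the lower bound in [20]. We recall the argument of [11] in the form we need. Put $U=(0,L)\times(-\frac12,\frac12)$ and $\nabla_hu=(\partial_su\mid h^{-1}\partial_\zeta u)$.

**Lemma 3.4.** *Let $u^h(s,\zeta)$ be of class $W^{1,2}$ on bounded subsets of $\mathbb R\times(-\frac12,\frac12)$, with $u^h(s+L,\zeta)=u^h(s,\zeta)+\ell e_1$. Suppose that $h^{-2}\int_UW(\nabla_hu^h)\le C$ and that $u^h\to\gamma$ in $L^1(U)$ for some $\gamma\in X$. Then $\gamma\in W^{2,2}_{\rm loc}$, $|\gamma'|=1$, and*

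$$\liminf_{h\to0}h^{-2}\int_UW(\nabla_hu^h)\ge\frac\alpha{24}\int_0^L|\gamma''|^2 .$$

*Proof.* Divide the period into $\lceil L/h\rceil$ equal intervals. Apply Theorem 3.2 to the corresponding rectangles of the unscaled layer and to unions of two neighbors. This gives a periodic, piecewise constant $R^h:\mathbb R\to \mathrm{SO}(2)$ with $\|\nabla_hu^h-R^h\|_{L^2(U)}\le Ch$, whose squared jumps over one period sum to at most $Ch$.

The piecewise affine interpolants of $R^h$ are therefore bounded in $W^{1,2}_{\rm loc}$ and uniformly $C\sqrt h$-close to $R^h$. Along a subsequence realizing the lower limit, $R^h\to R\in W^{1,2}_{\rm loc}(\mathbb R;\mathrm{SO}(2))$ uniformly, and $Re_1=\gamma'$.

We may also assume that $G^h=h^{-1}((R^h)^T\nabla_hu^h-\mathrm{Id})$ converges weakly in $L^2(U)$ to some $G$. Expand $W$ on $\{|G^h|\le h^{-1/2}\}$. Since $Q$ is convex and depends only on the symmetric part of its argument, the lower limit is at least

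$$\frac12\int_UQ(G)\ge\frac\alpha2\int_UG_{11}^2 .$$

For fixed $\eta$ we have, in distributions,

$$
R^h\big(G^h(s,\zeta+\eta)-G^h(s,\zeta)\big)e_1=\partial_s\int_\zeta^{\zeta+\eta}\nabla_hu^h\,e_2\,d\zeta'\;\to\;\eta R'e_2 .
$$

Hence $G_{11}=g(s)-\zeta\,\gamma''\cdot\gamma'^\perp$ for some $g$. Integration in $\zeta$ proves the claim. ∎

## 4 Segment estimates and compactness

In this section $I^h(y^h)\le C$. Since $A(\Gamma_N^+)\ge A(\Gamma_1^-)$, each term of the energy is bounded. In particular,

$$
\int_\Omega\operatorname{dist}^2(\nabla y^h,\mathrm{SO}(2))\le Ch^2,\qquad A(\Gamma_N^+)-A(\Gamma_1^-)\le C. \tag{4.1}
$$

### 4.1 Following a segment through the stack

For $\rho,\varepsilon>0$, let $B^h(\rho,\varepsilon)$ be the set of pairs $(x,\tilde x)\in\Omega\times\Omega$ such that some translate $\hat x\in\tilde x+L\mathbb Ze_1$ satisfies

$$
|y^h(x)-y^h(\hat x)|\le\min\{\rho,\ \|x-\hat x\|_\varphi-\varepsilon\}. \tag{4.2}
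$$

**Lemma 4.1.** *For all $\rho,\varepsilon>0$ we have $|B^h(\rho,\varepsilon)|\to0$ as $h\to0$.*

*Proof.* Write $y=y^h$.

*Step 1: two error terms.* Let $e=(|\nabla (y_i^{-1})|-1)_+$ on $y_i(S_i)$, with the operator norm, and let $e=0$ outside the layers. We take a Borel representative which is $\ell$-periodic in $z_1$. If $\lambda_1\le\lambda_2$ are the singular values of $\nabla y$, then Theorem 3.1 and (4.1) give

$$
\int_{(0,\ell)\times\mathbb R}e\,dz=\int_\Omega(\lambda_1^{-1}-1)_+\lambda_1\lambda_2\,dx=\int_\Omega\lambda_2(1-\lambda_1)_+\,dx\le Ch. \tag{4.3}
$$

For $x=(s,t)\in S_i$ put $q(x)=\int_{(i-1)h}^{ih}|\partial_ty(s,t')|\,dt'$. Then

$$
\int_\Omega q\le Ch,\qquad |y(x)-\Gamma_i^\pm(s)|\le q(x)\quad\text{for a.e. }x\in S_i. \tag{4.4}
$$

*Step 2: one segment.* Let $j\ge i+2$. We claim that for a.e. $(x,\tilde x)\in S_i\times S_j$,

$$
\|x-\tilde x\|_\varphi\le|y(x)-y(\tilde x)|+\int_{[y(x),y(\tilde x)]}e\,d\mathcal H^1+q(x)+q(\tilde x)+2h. \tag{4.5}
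$$

For each direction, the maps $y_k^{-1}$ are locally absolutely continuous on a.e. line in that direction, with derivative given by $\nabla(y_k^{-1})$. By Fubini's theorem and Theorem 3.1, it suffices to consider segments on such lines.

Parametrize the segment from $y(x)$ to $y(\tilde x)$ by arclength as $P(r)$, $0\le r\le d$. For $i<k<j$ it starts below both faces of layer $k$ and ends above them. Let $r_k^+$ be the *first* time at which $P$ meets $\Gamma_k^+$. Let $r_k^-$ be the *last* time before $r_k^+$ at which it meets $\Gamma_k^-$. Write $P(r_k^\pm)=\Gamma_k^\pm(s_k^\pm)$.

By (T3), $P(r)\in y_k(S_k)$ for $r_k^-<r<r_k^+$. Since $y_k^{-1}$ is continuous up to the faces,

$$
\sin\varphi\,|s_k^+-s_k^-|+h\cos\varphi\le\big|(s_k^+-s_k^-,h)\big|\le r_k^+-r_k^-+\int_{r_k^-}^{r_k^+}e(P(r))\,dr. \tag{4.6}
$$

Let $i<k<j-1$. For $r<r_k^+$ we have $P(r)\in D^-(\Gamma_k^+)\subset D^-(\Gamma_{k+1}^-)$. Thus $r_k^+\le r_{k+1}^-$, and (c) gives

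$$
\sin\varphi\,|s_{k+1}^--s_k^+|\le r_{k+1}^--r_k^+. \tag{4.7}
$$

This holds regardless of which layers the segment visits between these two times.

At the ends, with $x=(s,t)$ and $\tilde x=(\tilde s,\tilde t)$, condition (c) and (4.4) yield

$$
\begin{aligned}
\sin\varphi\,|s_{i+1}^--s|&\le|P(r_{i+1}^-)-\Gamma_i^+(s)|\le r_{i+1}^-+q(x),\\
\sin\varphi\,|\tilde s-s_{j-1}^+|&\le|\Gamma_j^-(\tilde s)-P(r_{j-1}^+)|\le d-r_{j-1}^++q(\tilde x).
\end{aligned}
$$

Add these two inequalities to all instances of (4.6) and (4.7). As $\tilde t-t\le(j-i-1)h+2h$, we obtain (4.5).

*Step 3: averaging over segments.* We use the Euclidean case of the segment inequality of [4]. Let $G=\{\det\nabla y\ge\frac12\}$, so that $|\Omega\setminus G|\le Ch^2$. The translates of $y(\bigcup_i\Omega_i)$ by $\ell\mathbb Ze_1$ are disjoint. Changing variables and using (4.3), we get

$$
\begin{aligned}
&\int_{G\cap\Omega}\int_G\chi_{\{|y(x)-y(\hat x)|\le\rho\}}\int_{[y(x),y(\hat x)]}e\,d\mathcal H^1\,d\hat x\,dx\\
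&\qquad\le4\int_{|v|\le\rho}|v|\int_0^1\int_{y(\bigcup_i\Omega_i)}e(z+rv)\,dz\,dr\,dv\le C\rho^3h .
\end{aligned}
$$

Discard the pairs $(x,\tilde x)\in\Omega\times\Omega$ for which one point lies outside $G$, or $|t-\tilde t|\le2h$, or $q(x)+q(\tilde x)+2h\ge\varepsilon/2$. Their measure tends to zero. For a.e. remaining pair in $B^h(\rho,\varepsilon)$, (4.2) and (4.5) show that the segment integral is at least $\varepsilon/2$ for some translate $\hat x$. These pairs have measure at most $C\rho^3h/\varepsilon$. ∎

### 4.2 Convergence of the curves

Translate $y^h$ so that $A(\Gamma_1^-)=0$ and so that $0$ is a median of $d^h(t)=y^h(0,t)\cdot e_1$. Let $\nu^h$ be the probability measure on $[0,1]\times X$ obtained as the image of Lebesgue measure under $t\mapsto(t,y^h(\cdot,t))$.

**Lemma 4.2.** *The sequence $(\nu^h)$ is tight.*

*Proof.* Let $T_\Lambda$ be the set of $t$ with $\|\partial_sy^h(\cdot,t)\|_{L^2(0,L)}\le\Lambda$. Its complement has measure at most $C\Lambda^{-2}$, and the curves with $t\in T_\Lambda$ are uniformly Hölder continuous.

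The number $A(\gamma)/\ell$ lies between the least and the greatest height of $\gamma$. Since $0\le A(y^h(\cdot,t))\le C$, it follows that $|y^h\cdot e_2|\le C(\Lambda)$ on $\mathbb R\times T_\Lambda$.

For $x,\tilde x\in(0,L)\times T_\Lambda$, choose $k\in\mathbb Z$ with $|(y^h(x)-y^h(\tilde x))\cdot e_1-k\ell|\le\ell$, and put $\hat x=\tilde x+kLe_1$. Then $|y^h(x)-y^h(\hat x)|\le\rho$ for some $\rho=\rho(\Lambda)$. Unless $(x,\tilde x)\in B^h(\rho,1)$, this gives $\|x-\hat x\|_\varphi\le\rho+1$. Hence $k$ is bounded, and $|d^h(t)-d^h(\tilde t)|\le C'(\Lambda)$.

By Lemma 4.1 the last inequality fails on a set of pairs $(t,\tilde t)$ of measure at most $C\Lambda^{-2}+o(1)$. As $0$ is a median, the measure of $\{|d^h|>C'(\Lambda)\}$ is at most twice this amount. The Arzelà–Ascoli theorem now gives tightness. ∎

Pass to a subsequence such that $\nu^h$ converges weakly to $\nu$, and let $Z$ be the support of $\nu$.

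**Lemma 4.3.** *For all $(t,\gamma),(\tilde t,\tilde\gamma)\in Z$ and all $s,\tilde s$,*

$$
|\gamma(s)-\tilde\gamma(\tilde s)|\ge\|(s-\tilde s,t-\tilde t)\|_\varphi. \tag{4.8}
$$

*If $t<\tilde t$, then $\gamma\preceq\tilde\gamma$. For all but countably many $t$ there is at most one $\gamma$ with $(t,\gamma)\in Z$.*

*Proof.* Suppose that (4.8) fails. Then it fails by a fixed amount $\varepsilon$, with left-hand side at most some $\rho$, on open neighborhoods $O,\tilde O$ of the two elements of $Z$ and on short intervals $J,\tilde J$ around $s,\tilde s$. By periodicity,

$$|B^h(\rho,\varepsilon)|\ge|J|\,|\tilde J|\,\nu^h(O)\,\nu^h(\tilde O).$$

The right-hand side has a positive lower limit, contradicting Lemma 4.1. So (4.8) holds, and all curves in $Z$ are simple. Every element of $Z$ is a limit of elements $(t^h,y^h(\cdot,t^h))$, so the ordering follows from (T1).

Now let $(t,\gamma),(t,\tilde\gamma)\in Z$ with $\gamma\ne\tilde\gamma$. By (4.8), $\gamma(s)=\tilde\gamma(\tilde s)$ forces $s=\tilde s$. Hence $\gamma$ has a point off $\tilde\gamma(\mathbb R)$. A small disc around this point lies on one side of $\tilde\gamma$ and meets both sides of $\gamma$. Thus the open set

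$$O_t=\big(D^-(\gamma)\cap D^+(\tilde\gamma)\big)\cup\big(D^+(\gamma)\cap D^-(\tilde\gamma)\big)$$

is nonempty. If $t<t'$, each point of $O_t$ lies below every curve of level $t'$ and so does not belong to $O_{t'}$. There are only countably many disjoint nonempty open sets in the plane. ∎

### 4.3 Compactness of bounded energy sequences

*Proof of Theorem 2.2.* The first marginal of $\nu$ is Lebesgue measure. By Lemma 4.3, $\nu$ is carried by the graph of a measurable map $t\mapsto\gamma_t$. Convergence to a Dirac Young measure implies convergence in measure. Along a subsequence, therefore, $y^h(\cdot,t)\to\gamma_t$ in $X$ for a.e. $t$. The map $y(s,t)=\gamma_t(s)$ satisfies (2.1) and the ordering condition.

For $(i-1)h<t<ih$ set $f^h(t)=h^{-3}\int_{\Omega_i}W(\nabla y^h)$. Then $\int_0^1f^h=h^{-2}\int_\Omega W(\nabla y^h)$, so $\liminf f^h(t)<\infty$ for a.e. $t$ by Fatou's lemma.

Fix such a $t$ at which the curves converge, and a subsequence realizing this lower limit. The rescaled layer $u^h(s,\zeta)=y_i^h(s,(i-\frac12+\zeta)h)$ containing $t$ satisfies

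$$\|u^h-y^h(\cdot,t)\|_{L^1(U)}\le\|\partial_\zeta u^h\|_{L^1(U)}\to0 .$$

Lemma 3.4 gives $\gamma_t\in W^{2,2}_{\rm loc}$, $|\gamma_t'|=1$ and $\liminf f^h(t)\ge\frac\alpha{24}\int_0^L|\gamma_t''|^2$. Hence $y\in\mathcal A$, which proves (i). Another application of Fatou's lemma yields

$$
\liminf_{h\to0}h^{-2}\int_\Omega W(\nabla y^h)\ge\frac\alpha{24}\int_\Omega\kappa^2. \tag{4.9}
$$

For $\psi\in C_c^\infty(\Omega)$, the functions $t\mapsto\int_0^L\psi\,\partial_sy^h\,ds$ are bounded in $L^2(0,1)$ and converge a.e. to $\int_0^L\psi\,\partial_sy\,ds$. Thus $\partial_sy^h\rightharpoonup\partial_sy$ in $L^2(\Omega)$. By (4.1), $|\partial_sy^h|\to1=|\partial_sy|$ in $L^2$, so the convergence is strong. Also by (4.1), $\partial_ty^h-(\partial_sy^h)^\perp\to0$ in $L^2$. This proves (ii). ∎

## 5 Energy estimates and $\Gamma$-convergence

### 5.1 The lower bound

*Proof of Theorem 2.1(i).* We may assume that $I^h(y^h)$ has a finite limit, and apply Theorem 2.2. The translations in that theorem converge, because $y^h$ converges in measure. We may therefore omit them. The elastic term is bounded below by (4.9).

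For $t<\tilde t$ off the interfaces, the ordering and the change of variables formula give

$$
\int_{(0,L)\times(t,\tilde t)}\det\nabla y^h\le A(y^h(\cdot,\tilde t))-A(y^h(\cdot,t))\le A(\Gamma_N^+)-A(\Gamma_1^-).
$$

By (4.1) and (T1), for all $t<\tilde t$ in a set of full measure,

$$
L(\tilde t-t)\le A(\gamma_{\tilde t})-A(\gamma_t)\le\liminf_{h\to0}\big(A(\Gamma_N^+)-A(\Gamma_1^-)\big). \tag{5.1}
$$

The second inequality bounds the pressure term.

Let $\tau>0$. The last term of $I^h$ equals $\tau|D_ty^h-\partial_ty^h|(\Omega)$, where $D_t$ is the distributional derivative on $\Omega$ and $\partial_t$ is taken layer by layer. So $|D_ty^h|(\Omega)\le C$. Together with convergence at one level, this bounds $\|y^h(\cdot,t)\|_{L^1(0,L)}$ uniformly in $t$ and $h$. Dominated convergence gives $y^h\to y$ in $L^1(\Omega)$. By Theorem 2.2(ii), $D_ty^h-\partial_ty^h\to D_ty-n$ in distributions. Lower semicontinuity of the total variation completes the proof. ∎

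### 5.2 Recovery sequences

Let $I^0(y)<\infty$. If $\tau>0$, we shrink $T$ by a null set so that

$$
\int_0^L\Big|\gamma_{\tilde t}-\gamma_t-\int_t^{\tilde t}n(\cdot,r)\,dr\Big|\,ds\le|D_ty-n|\big((0,L)\times(t,\tilde t)\big)\quad\text{for }t<\tilde t\text{ in }T. \tag{5.2}
$$

Indeed, mollification in $t$ gives (5.2) at all Lebesgue points of $t\mapsto\gamma_t\in L^1(0,L)$ whose horizontal lines carry no mass.

*Proof of Theorem 2.1(ii).* By part (i), only the upper limit for $I^0(y)<\infty$ has to be considered.

*Step 1: choice of $N$ curves.* Since $\operatorname{Vol}(y)<\infty$ and each curve has length $L$ per period, $y\cdot e_2$ is bounded. Fix $t_0\in T$. For $t\in T$ choose $s$ with $\gamma_t(s)\cdot e_1=\gamma_{t_0}(0)\cdot e_1$. Then $|s|\le C$ by (2.1), so $y$ is bounded on $\Omega$. Hence $y$ belongs to $\mathcal Y=L^2((0,1);W^{2,2}(0,L))$.

For $\xi\in(0,1)$ put $t_i=(i-1+\xi)h$ and $\gamma_i=\gamma_{t_i}$, and let $\bar y^h=\gamma_i$ on $S_i$. Then

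$$
\int_0^1\|\bar y^h-y\|_{\mathcal Y}^2\,d\xi\le\frac1h\iint_{|t-t'|\le h}\|\gamma_t-\gamma_{t'}\|_{W^{2,2}(0,L)}^2\,dt\,dt'\to0 .
$$

Choose $\xi=\xi(h)$ such that all $t_i$ lie in $T$ and $\bar y^h\to y$ in $\mathcal Y$. Then $|\partial_{ss}\bar y^h|^2$ is equi-integrable, and therefore

$$
\omega_h:=\max_i\sup_{|s-\tilde s|\le h}|\gamma_i'(s)-\gamma_i'(\tilde s)|\le\max_i\|\partial_{ss}\bar y^h\|_{L^2(\Omega_i)}\to0. \tag{5.3}
$$

*Step 2: construction from chords.* Let $c=\frac h2\tan\varphi$ and

$$
m_i(s)=\frac{\gamma_i(s+c)+\gamma_i(s-c)}2,\qquad n_i(s)=\frac{\big(\gamma_i(s+c)-\gamma_i(s-c)\big)^\perp}{2c}.
$$

Fix $d\in C^1(\mathbb R\times[0,1];\mathbb R^2)$, $L$-periodic in $s$. With $z=t-(i-\frac12)h$, define

$$
y_i^h(s,t)=m_i(s)+z\,n_i(s)+\tfrac12\big(z^2-\tfrac{h^2}4\big)\,d(s,t_i).
$$

These maps are $C^1$ and have the required periodicity. Their faces are $\Gamma_i^\pm=m_i\pm\frac h2n_i$. Since $|y_i^h-\gamma_i|\le Ch$, we have $y^h\to y$ in measure.

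By (5.3),

$$
h^{-1}|m_i-\gamma_i|+|m_i'-\gamma_i'|+|n_i-\gamma_i'^\perp|+h|n_i'|\le C\omega_h. \tag{5.4}
$$

Setting $R^h=(\gamma_i'\mid\gamma_i'^\perp)$ on $S_i$, we obtain

$$
\|\nabla y^h-R^h\|_{L^\infty}\to0. \tag{5.5}
$$

*Step 3: admissibility for small $h$.* By (5.5), $\det\nabla y^h>0$. By (2.1), two points of $\overline{S_i}$ satisfy

$$|y_i^h(s,t)-y_i^h(\tilde s,\tilde t)|\ge\sin\varphi\,|s-\tilde s|-Ch .$$

Equal images are thus possible only within a rectangle of width $C'h$. On such a rectangle, (5.3) and (5.5) show that $\nabla y_i^h$ is uniformly close to one rotation, so $y_i^h$ is injective there. This proves (a). The same argument with $d=0$ shows that the curves $m_i+zn_i$, $|z|\le\frac h2$, are simple.

The vector $n_i(s)$ is orthogonal to the chord from $\gamma_i(s-c)$ to $\gamma_i(s+c)$. This chord has length at most $2c$, and $|n_i|\le1$. Hence, for *both* signs,

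$$
|m_i(s)+zn_i(s)-\gamma_i(s\pm c)|\le\sqrt{c^2+z^2}. \tag{5.6}
$$

Given $s,\tilde s$, choose the sign with $\pm(s-\tilde s)\ge0$. Then (2.1) yields

$$
|\gamma_{i+1}(s\pm c)-\gamma_i(\tilde s\mp c)|\ge h\cos\varphi+\sin\varphi\,(|s-\tilde s|+2c)=\frac h{\cos\varphi}+\sin\varphi\,|s-\tilde s| .
$$

Combining this with (5.6), we find for $0\le z\le\frac h2$ that

$$
\big|(m_{i+1}-zn_{i+1})(s)-(m_i+zn_i)(\tilde s)\big|\ge\sin\varphi\,|s-\tilde s|+\frac h{\cos\varphi}-2\sqrt{c^2+z^2}. \tag{5.7}
$$

At $z=\frac h2$ the last two terms cancel exactly, which is (c). For $z<\frac h2$ their sum is positive, so the two curves are disjoint.

The curves $\gamma_i\preceq\gamma_{i+1}$ are at distance at least $h\cos\varphi$. By (5.4), the linear homotopy to $(m_i,m_{i+1})$ keeps them disjoint. Continuing the homotopy in $z$, we deduce from (T2) that $m_i+zn_i\preceq m_{i+1}-zn_{i+1}$ for $z<\frac h2$. Now (T1) gives (b). Thus $y^h\in\mathcal A^h$.

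*Step 4: elastic energy.* Put $\Delta_i(s,r)=\gamma_i''(s+r)-\gamma_i''(s-r)$. Then

$$
m_i'-\gamma_i'=\frac12\int_0^c\Delta_i\,dr,\qquad n_i-\gamma_i'^\perp=\frac1{2c}\int_0^c(c-r)\Delta_i^\perp\,dr,\qquad n_i'=\frac1{2c}\int_{-c}^c\gamma_i''(\cdot+r)^\perp\,dr .
$$

Regard these as functions on $\Omega$. Since $\partial_{ss}\bar y^h$ converges strongly in $L^2$, the first two are $o(h)$ in $L^2(\Omega)$. The third converges to $(\partial_{ss}y)^\perp=-\kappa\,\partial_sy$. With $R=(\partial_sy\mid n)$ it follows that

$$
\frac{(R^h)^T\nabla y^h-\mathrm{Id}}h-\frac zh\,\big(-\kappa e_1\mid R^Td\big)\to0\quad\text{in }L^2(\Omega).
$$

By (5.5) we may expand $W$ uniformly. As $(z/h)^2\stackrel{*}{\rightharpoonup}\frac1{12}$ in $L^\infty(\Omega)$,

$$
\lim_{h\to0}h^{-2}\int_\Omega W(\nabla y^h)=\frac1{24}\int_\Omega Q\big(-\kappa e_1\mid R^Td\big). \tag{5.8}
$$

*Step 5: pressure and cohesion.* The $Ch$-neighborhood of $\gamma_i$ has area $O(h)$ per period. So (T1) gives

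$$
A(\Gamma_N^+)-A(\Gamma_1^-)\le A(\gamma_N)-A(\gamma_1)+Ch\le\operatorname{Vol}(y)+Ch .
$$

By (5.4),

$$\Gamma_{i+1}^--\Gamma_i^+=\gamma_{i+1}-\gamma_i-\tfrac h2(\gamma_i'+\gamma_{i+1}')^\perp+O(h\omega_h).$$

Moreover, $\int_{t_i}^{t_{i+1}}\partial_s\bar y^h\,dt=h((1-\xi)\gamma_i'+\xi\gamma_{i+1}')$. If $\tau>0$, then (5.2) implies

$$
\sum_i\int_0^L|\Gamma_{i+1}^--\Gamma_i^+|\le|D_ty-n|(\Omega)+\|\partial_s\bar y^h-\partial_sy\|_{L^1}+h\sum_i\|\gamma_{i+1}'-\gamma_i'\|_{L^1(0,L)}+C\omega_h .
$$

The last three terms tend to zero by (5.3), the convergence of $\partial_s\bar y^h$ and the continuity of translations in $L^1$.

Finally, let $g_0$ satisfy $Q(e_1\mid g_0)=\alpha$, and let $d\to-\kappa Rg_0$ in $L^2(\Omega)$. The right-hand side of (5.8) tends to $\frac\alpha{24}\int_\Omega\kappa^2$. A diagonal sequence has the required properties. ∎

Applying (5.1) to a recovery sequence gives the following fact, which we use below. If $I^0(y)<\infty$, then after shrinking $T$ by a null set,

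$$
v(t)=A(\gamma_t)-Lt\quad\text{is nondecreasing on }T. \tag{5.9}
$$

Its total increase is $\operatorname{Vol}(y)-L$. In particular, all three terms of $I^0$ are nonnegative.

## 6 Locking and kink bands

### 6.1 The local constraint and minimizers

*Proof of Proposition 2.3.* Let $\xi_\pm=(\pm\sin\varphi,\cos\varphi)$, so that $\|x\|_\varphi=\max_\pm|\xi_\pm\cdot x|$. The inequality says that both functions $\xi_\pm\cdot y^{-1}$ are $1$-Lipschitz on $\mathbb R^2$. In the frame $(\partial_sy,n)$ their gradients have the components

$$\Big(\pm\sin\varphi,\ \frac{\cos\varphi\mp a\sin\varphi}b\Big).$$

Both have length at most $1$ exactly when $1+\mu|a|\le b$. ∎

*Proof of Corollary 2.5.* Let $y\in\mathcal A$, take $t\ne\tilde t$ in $T$, and put $z=\gamma_{\tilde t}(0)-\gamma_t(0)$. By (2.1),

$$|z\pm k\ell e_1|\ge kL\sin\varphi+|t-\tilde t|\cos\varphi\qquad(k\in\mathbb N).$$

The two left-hand sides sum to $2k\ell+o(1)$ as $k\to\infty$. Hence $\ell>L\sin\varphi$.

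Conversely, let $L\sin\varphi<\ell\le L$. There is a smooth unit speed curve $\gamma\in X$ whose tangent angle satisfies $|\theta|<\frac\pi2-\varphi$, for instance a rounded zigzag. For the diffeomorphism $y(s,t)=\gamma(s)+\beta te_2$ we have

$$b-\mu|a|=\beta\,\frac{\cos(|\theta|+\varphi)}{\cos\varphi}.$$

This is at least $1$ for large $\beta$, so $I^0(y)<\infty$ by Proposition 2.3. The remaining assertions follow from Theorems 2.1 and 2.2 and translation invariance. ∎

### 6.2 Construction of a kink band

*Proof of the upper bound in Theorem 2.6.* For small $\lambda,\Theta>0$, let $f$ be the $L$-periodic function given on $[-\frac L2,\frac L2]$ by

$$f(s)=\tfrac\Theta2\big(1+\cos(s/\lambda)\big)\chi_{\{|s|\le\pi\lambda\}} .$$

Let $\gamma'=(\cos f,\sin f)$ and $q=\tan(\varphi+\frac\Theta2)$, and set

$$y(s,t)=\gamma(s+qt)+t\,(-q,1).$$

With $f$ evaluated at $s+qt$, we have $a=\sin f+q(1-\cos f)\ge0$ and $b=\cos f+q\sin f$. Therefore

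$$
b-1-\mu a=\sin f\,\big(1-\mu\tan\tfrac f2\big)\big(q-\tan(\varphi+\tfrac f2)\big)\ge0 .
$$

Since $(-q,1)\cdot\gamma'^\perp=b\ge1$, the curve $\gamma$ crosses each line parallel to $(-q,1)$ exactly once. So $y$ is a diffeomorphism of $\mathbb R^2$. By Proposition 2.3, a rotation of $y$ belongs to $\mathcal A$ with $\ell=|\int_0^Le^{if}ds|$. It is rigid outside a periodic band which makes the angle $\varphi+\frac\Theta2$ with the normal to the layers.

Over one period,

$$\int f=\pi\Theta\lambda,\qquad\int f^2=\tfrac34\pi\Theta^2\lambda,\qquad\int f'^2=\frac{\pi\Theta^2}{4\lambda}.$$

The identity $L^2-\ell^2=\iint(1-\cos(f(s)-f(\tilde s)))\,ds\,d\tilde s$ gives $L-\ell=\frac38\pi\Theta^2\lambda\,(1+o(1))$ as $\lambda,\Theta\to0$. Choose

$$\lambda=\Big(\frac{\alpha^2\delta}{216\,\pi\tau_*^2}\Big)^{1/5},$$

and choose $\Theta$ by continuity so that $L-\ell=\delta$. Then $\Theta=24\tau_*\lambda^2\alpha^{-1}(1+o(1))$.

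We have $a=f(1+o(1))$ and $b-1=\mu f(1+o(1))$ uniformly. Hence (1.1) gives

$$
I^0(y)=(1+o(1))\Big(\frac\alpha{24}\,\frac{\pi\Theta^2}{4\lambda}+\tau_*\pi\Theta\lambda\Big)=(1+o(1))\,\frac{30\pi\tau_*^2\lambda^3}\alpha=(1+o(1))E_\delta .\qquad∎
$$

### 6.3 The matching lower bound

We compare curves whose distance is small relative to the width of the band, but large enough for the friction between them to dominate errors of order $\delta$.

*Proof of the lower bound in Theorem 2.6.* Put $\varepsilon=\delta^{1/5}$ and $\eta=\varepsilon^{7/4}$, so that

$$
\delta=o(\varepsilon^3\eta),\qquad\eta^2\varepsilon^{3/2}=o(\varepsilon^3\eta). \tag{6.1}
$$

Let $y$ be a minimizer. Then $I^0(y)\le C\varepsilon^3$. Write $\gamma_t=(u_t,w_t)$ and $\gamma_t'=(\cos\theta_t,\sin\theta_t)$. Integrals without limits, and all norms, are taken over one period in $s$. For $t\in T$,

$$
\int(1-\cos\theta_t)=\delta,\qquad\int\sin\theta_t=0. \tag{6.2}
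$$

With $v$ as in (5.9), set

$$
K(t)=\int\theta_t'^2,\qquad V(t)=v(t+\eta)-v(t),\qquad F(t)=\tau|D_ty-n|\big((0,L)\times(t,t+\eta)\big),
$$

where $F=0$ if $\tau=0$. These functions are nonnegative, and Fubini's theorem gives

$$
\int_0^{1-\eta}\Big(\frac\alpha{24}K(t+\eta)+\frac{pV(t)+F(t)}\eta\Big)dt\le I^0(y). \tag{6.3}
$$

Fix a large $\Lambda$. Call $t$ *good* if $t,t+\eta\in T$ and each of

$$K(t),\quad K(t+\eta),\quad \frac1\eta\int_t^{t+\eta}K,\quad \frac{V(t)}\eta,\quad \frac{F(t)}\eta$$

is at most $\Lambda\varepsilon^3$. The good levels have measure at least $1-\eta-C_0/\Lambda$, with $C_0$ independent of $\Lambda$.

Fix a good $t$. We drop the index $t$ and mark quantities at level $t+\eta$ with a tilde. The estimates in Steps 1–4 are uniform over good levels, with constants that may depend on $\Lambda$.

*Step 1: reduction to a slip estimate.* The oscillation of $\theta$ over a period is $O(\varepsilon^{3/2})$. By (6.2), $\theta$ can be chosen periodic, with

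$$
\|\theta\|_{L^\infty}\le C\varepsilon^{3/2},\qquad\int\theta^2=2\delta(1+o(1)),\qquad\Big|\int\theta\Big|\le\int|\theta-\sin\theta|\le C\varepsilon^{3/2}\delta. \tag{6.4}
$$

The same holds for $\tilde\theta$.

Let $M=\min_{m\in\mathbb R}\int|\tilde\theta-m|$. The minimum is attained at a median $m_0$, and $\tilde\theta-m_0$ has a zero. Restrict this function to a period starting at that zero and extend it by zero. By (6.4) its squared $L^2$ norm is at least $2\delta(1+o(1))$. Theorem 3.3 yields

$$\tilde KM^4\ge\frac{128\pi^2}{27}\delta^3(1+o(1)).$$

By the inequality between the arithmetic and geometric means,

$$
\frac\alpha{24}\tilde K+\tau_*M\ge5\Big(\frac\alpha{24}\tilde K\Big(\frac{\tau_*M}4\Big)^4\Big)^{1/5}\ge(1+o(1))E_\delta. \tag{6.5}
$$

It remains to prove

$$
pV+F\ge\tau_*\eta M-o(\varepsilon^3\eta). \tag{6.6}
$$

*Step 2: relative position of the two curves.* Both curves are graphs with slope $O(\varepsilon^{3/2})$, and $\tilde\gamma$ lies above $\gamma$. By (6.2), $A(\gamma)=\int w\cos\theta=\frac\ell L\int w+O(\delta)$, and likewise for $\tilde\gamma$. Hence

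$$
\int(\tilde w-w)=L\eta+V+O(\delta). \tag{6.7}
$$

Let $\sigma=\tilde u(0)-u(0)$. Again by (6.2),

$$
\tilde u(\tilde s)-u(s)=\sigma+\tilde s-s+O(\delta)\qquad\text{for }|s|,|\tilde s|\le2L. \tag{6.8}
$$

The area between the graphs is $O(\eta)$ per period. So some vertical line meets them in points $\gamma(s)$ and $\tilde\gamma(\tilde s)$, with $s\in[0,L]$, at distance $O(\eta)$. Then $|s-\tilde s|\le C\eta$ by (2.1), and (6.8) gives $|\sigma|\le C\eta$.

*Step 3: slip forces voids.* Define

$$\eta_\pm=\eta\mp\mu\sigma,\qquad r_\pm=\pm\mu\eta_\pm,\qquad H_\pm(s)=\tilde w(s-\sigma+r_\pm)-w(s).$$

Consider a sign for which $\eta_\pm\ge\eta/2$. For $s\in[0,L]$, (2.1) and (6.8) give

$$
\sqrt{r_\pm^2+H_\pm^2}+C\delta\ge\eta\cos\varphi\pm(r_\pm-\sigma)\sin\varphi=\frac{\eta_\pm}{\cos\varphi}.
$$

Thus $|H_\pm|\ge\eta_\pm-C\delta$. Since $\tilde\gamma$ lies above a graph of slope $O(\varepsilon^{3/2})$, we also have $H_\pm\ge-C\varepsilon^{3/2}\eta$. Therefore

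$$
H_\pm\ge\eta_\pm-C\delta. \tag{6.9}
$$

One of the numbers $\eta_\pm$ equals $\eta+\mu|\sigma|$. Integrating (6.9) for this sign and using (6.7), we find $|\sigma|\le C\varepsilon^3\eta$. Consequently (6.9) holds for both signs.

Taylor's formula gives $\|\tilde w(\cdot+r)-\tilde w-r\sin\tilde\theta\|_{L^1}\le r^2\|\tilde w''\|_{L^1}$, and $\|\tilde w''\|_{L^1}\le C\varepsilon^{3/2}$. With (6.1), (6.4) and the bound on $\sigma$ we obtain

$$\|\tilde w(\cdot+r_\pm)-\tilde w\mp\mu\eta\tilde\theta\|_{L^1}=o(\varepsilon^3\eta).$$

Insert this into (6.9). For both signs, and up to errors of $L^1$ norm $o(\varepsilon^3\eta)$,

$$\tilde w(s-\sigma)-w(s)-\eta\ge\mp\mu\big(\sigma+\eta\tilde\theta(s-\sigma)\big).$$

Take the larger right-hand side at each $s$ and integrate. By (6.7),

$$
V\ge\mu\int|\sigma+\eta\tilde\theta|-o(\varepsilon^3\eta)\ge\mu\eta M-o(\varepsilon^3\eta). \tag{6.10}
$$

This proves (6.6) if $\tau=0$.

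*Step 4: cohesion.* Let $\tau>0$ and $J=\tilde\gamma-\gamma-\int_t^{t+\eta}n(\cdot,r)\,dr$. By (6.2), (6.7) and (6.8), its components satisfy

$$
J_1=\sigma+\int_t^{t+\eta}\sin\theta_r\,dr+O(\delta),\qquad\int J_2=V+O(\delta).
$$

To replace $\theta_r$ by $\tilde\theta$, consider the periodic function

$$\psi=\int_t^{t+\eta}\big(w_r-\tilde w+t+\eta-r\big)\,dr,\qquad \psi'=\int_t^{t+\eta}\sin\theta_r\,dr-\eta\sin\tilde\theta .$$

From (5.2) and (6.2) we get $\|\psi\|_{L^1}\le\eta(F/\tau+\delta\eta)\le C\varepsilon^3\eta^2$. The bounds on $K$ give $\|\psi''\|_{L^1}\le C\eta\varepsilon^{3/2}$. For every $\rho>0$, Taylor's formula yields

$$\|\psi'\|_{L^1}\le2\rho^{-1}\|\psi\|_{L^1}+\rho\|\psi''\|_{L^1}.$$

With $\rho=\varepsilon^{13/8}$ we find $\|\psi'\|_{L^1}\le C\eta\varepsilon^{25/8}=o(\varepsilon^3\eta)$. Hence $\int|J_1|\ge\eta M-o(\varepsilon^3\eta)$.

By (5.2) and $|J|\ge\cos\varphi\,|J_1|+\sin\varphi\,J_2$,

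$$F\ge\tau\cos\varphi\;\eta M+\tau\sin\varphi\;V-o(\varepsilon^3\eta).$$

Since $(p+\tau\sin\varphi)\mu+\tau\cos\varphi=\tau_*$, this and (6.10) prove (6.6).

Finally, integrate (6.5) and (6.6) over the good levels and use (6.3). This gives

$$\liminf_{\delta\to0}\frac{\min I^0}{E_\delta}\ge1-\frac{C_0}\Lambda .$$

Letting $\Lambda\to\infty$ completes the proof. ∎
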